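\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\rvP}{\mathsf{P}}
\newcommand{\rvE}{\mathsf{E}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\scS}{\mathscr{S}}
\newcommand{\Pe}{P_{\mathrm{e}}}

\title{An Elementary Proof of the Global Dispersion Theorem for Slepian--Wolf Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tan and Kosut determined, to within $O(\frac{\log n}{n})$, the rate pairs achievable in Slepian--Wolf coding at blocklength $n$ and error probability $\epsilon$, and showed that their inner bound is universally attainable. We give a short, self-contained proof of this theorem, including its stated constants. The proof uses no Berry--Esseen theorem, no expansion of the entropy function, and no separate argument for singular dispersion matrices. It needs only Stirling's formula, the non-negativity of relative entropy, and the rotation invariance of a pair of independent Gaussian vectors. It also gives smaller remainder terms than the original statement, and one deterministic code that serves all sources at once.
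\end{abstract}

\section{Introduction}
In the Slepian--Wolf (SW) problem~\cite{sw}, two correlated sources are compressed separately and reconstructed together. As the blocklength $n$ grows, the achievable rates approach a polygon determined by three entropies. \emph{Dispersion} analysis asks how fast they do so when the error probability is held at $\epsilon$. For a single source, Strassen~\cite{strassen} showed that the least rate is
\begin{equation}
H+\sqrt{\frac{V}{n}}\,\mathrm{Q}^{-1}(\epsilon)+O\Big(\frac{\log n}{n}\Big),
\end{equation}
where $H$ and $V$ are the mean and variance of the self-information and $\mathrm{Q}$ is the Gaussian tail function.

The main theorem of Tan and Kosut~\cite[Theorem~1]{tk}, their \emph{global dispersion} theorem, is the two-encoder counterpart. The variance becomes a $3\times3$ matrix $\bV$, and the Gaussian quantile becomes a set $\scS(\bV,\epsilon)\subset\mathbb{R}^3$. Their local and weighted sum-rate dispersions are derived from this theorem. In this paper we prove it from first principles.

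\subsection{Summary of Main Results}
We prove the theorem of Tan and Kosut (Theorem~\ref{thm:tk}) through a slightly stronger statement (Theorem~\ref{thm:main}). The argument is simpler than the earlier ones in three places.
\begin{enumerate}
\item \emph{Universality needs no additional analysis.} A universal decoder works with empirical entropies, which are nonlinear functions of the type. In~\cite{tk} they are handled by a vector rate redundancy theorem, which combines a Taylor expansion, a Hessian bound and a concentration inequality. But an empirical entropy never exceeds the corresponding normalized entropy density, and achievability needs only this direction. One pointwise inequality, \eqref{eq:gibbs} below, therefore replaces that theorem.
\item \emph{The Gaussian approximation is made on the type.} Stirling's formula shows that the vector of letter counts is close in distribution to a rounded Gaussian vector (Lemma~\ref{lem:round}). The entropy density is a linear image of the counts, and the rank of the linear map is irrelevant. This replaces the multidimensional Berry--Esseen theorem and the reduction for singular $\bV$.
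\item \emph{Errors in probability become errors in rate by a rotation.} One needs to know that the Gaussian distribution function grows at a definite speed, uniformly along the unbounded boundary of $\scS(\bV,\epsilon)$. A few lines prove this for every $\bV$, without using a density (Lemma~\ref{lem:shift}).
\end{enumerate}

\subsection{Related Work}
Nomura and Han~\cite{nh} obtained the second-order SW region from the information spectrum bounds of Miyake and Kanaya~\cite{mk} and Han~\cite[Lemmas~7.2.1 and~7.2.2]{han}, together with the multidimensional central limit theorem. They allow countable alphabets, but their codes are not universal and they do not obtain the $O(\frac{\log n}{n})$ remainder. Tan's monograph~\cite[Ch.~6]{tan} presents both this route and a partially universal one based on types. Chen, Effros and Kostina~\cite{cek} identified the third-order term $-\frac{\log n}{2n}$ for codes that know the source. The remainder estimates in~\cite{tk,cek} rest on a multidimensional Berry--Esseen theorem such as that of Bentkus~\cite{bentkus}. The statement in our third step is essentially~\cite[Lemma~13]{cek}, where it is proved by Taylor's theorem after a reduction to non-singular $\bV$.

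The individual tools used below are classical. Random binning is due to Cover~\cite{cover}, our decoder is the threshold decoder of~\cite{tk}, and our converse counts sequences as in~\cite{mk,han}. Inequality~\eqref{eq:gibbs}, and the device of controlling all type classes with one code, belong to the method of types~\cite{ck}. The closest precedent we know for the first step is Hayashi's universal second-order code for a single source~\cite{hayashi}. The closeness in total variation of a dithered multinomial to a Gaussian was shown by Carter~\cite{carter} and, with a proof from Stirling's formula, by Ouimet~\cite{ouimet}. We need only a crude one-sided estimate, which has a much shorter proof. Li and Li~\cite{lili} also base second-order analysis on a Gaussian approximation of the type, which they take from a theorem of Yurinskii. The rotation argument is that of Maurey and Pisier~\cite{pisier}. Our contribution is to show that these tools suffice for the whole theorem, universality included.

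\subsection{Paper Organization}
Section~\ref{sec:sw} states the results and Section~\ref{sec:disc} discusses their scope. Section~\ref{sec:proofs} contains the complete proof.

\subsection{Notation}
Inequalities between vectors hold componentwise, $\bone$ is the all-ones vector, and $\|\cdot\|$ is the maximum norm. We write $\log$ for the binary logarithm, $\ln$ for the natural one, and $\mathbb{I}\{\cdot\}$ for an indicator. The Gaussian law $\mathcal{N}(\boldsymbol{\mu},\boldsymbol{\Sigma})$ may be degenerate.

The source alphabets $\calX_1,\calX_2$ are finite, $\calX:=\calX_1\times\calX_2$, and $m:=|\calX|\ge2$. A pair of sequences $\bx=(x_1^n,x_2^n)$ is viewed as a word in $\calX^n$. Its type is $P_{\bx}$, and $\mathcal{T}_P$ is the set of words of type $P$. The number of types is $K\le(n+1)^{m-1}$.

\section{Dispersion of Distributed Lossless Source Coding}\label{sec:sw}

\subsection{Definitions}
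The source $\bX=(X_1^n,X_2^n)$ is i.i.d.\ with letter distribution $p=p_{X_1,X_2}$. As in~\cite{tk}, we assume that $p(a)>0$ for all $a\in\calX$ and that rates are non-negative. We do not need the further assumption of~\cite{tk} that $X_1$ and $X_2$ are dependent. For a rate pair $(R_1,R_2)$, put
\[
R_3:=R_1+R_2,\quad \bR:=(R_1,R_2,R_3)^T,\quad
M_1:=\lceil2^{nR_1}\rceil,\quad M_2:=\lceil2^{nR_2}\rceil,\quad M_3:=M_1M_2 .
\]

\begin{definition}
A \emph{code} of length $n$ and rates $(R_1,R_2)$ has encoders $f_j:\calX_j^n\to\{1,\dots,M_j\}$, $j=1,2$, and a decoder $\varphi$ that maps pairs of indices to $\calX^n$. Its error probability is $\Pe:=\rvP\big(\varphi(f_1(X_1^n),f_2(X_2^n))\ne\bX\big)$. The region $\scR^*_{\mathrm{SW}}(n,\epsilon)$ consists of the rate pairs for which some code has $\Pe\le\epsilon$.
\end{definition}

\begin{definition}
The \emph{entropy density vector} of a letter $a=(a_1,a_2)$ is
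\[
\bh(a):=\big(-\log p_{X_1|X_2}(a_1|a_2),\ -\log p_{X_2|X_1}(a_2|a_1),\ -\log p(a)\big)^T .
\]
For a word, $\bh(\bx)$ is the sum of $\bh$ over its letters. When a letter is drawn from $p$, the mean of $\bh$ is $\bH=(H(X_1|X_2),H(X_2|X_1),H(X_1,X_2))^T$, and its covariance $\bV$ is the \emph{entropy dispersion matrix}.
\end{definition}

With $\bZ\sim\mathcal{N}(\mathbf{0},\bV)$, let
\[
F(\bz):=\rvP(\bZ\le\bz),\qquad \scS(\bV,\epsilon):=\{\bz\in\mathbb{R}^3:F(\bz)\ge1-\epsilon\}.
\]

\begin{definition}
For $b\in\mathbb{R}$, the region $\scR(n,\epsilon;b)$ consists of the rate pairs with
\[
\bR\in\bH+\frac{1}{\sqrt n}\scS(\bV,\epsilon)+\frac bn\bone .
\]
\end{definition}
Because $F$ is non-decreasing, this region shrinks as $b$ grows. Finally, let $\kappa$ be the largest spectral norm among the Hessians of the three entries of $\bH$, regarded as functions of $p\in\mathbb{R}^m$, and let $\nu:=m+\kappa+\frac32$.

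\subsection{Main Results and Interpretation}

\begin{theorem}[Global dispersion; Tan and Kosut {\cite[Theorem~1]{tk}}]\label{thm:tk}
For every $\epsilon\in(0,1)$ and all sufficiently large $n$,
\[
\scR(n,\epsilon;\nu\log n)\subset\scR^*_{\mathrm{SW}}(n,\epsilon)\subset\scR(n,\epsilon;-\log n).
\]
The inner bound is attained by a coding scheme that does not depend on $p$.
\end{theorem}

\begin{theorem}[The form proved here]\label{thm:main}
For every $\epsilon\in(0,1)$ there is a constant $C=C(p,\epsilon)$ such that, for all sufficiently large $n$,
\[
\scR\big(n,\epsilon;(2m-\tfrac32)\log(n+1)+C\big)\subset\scR^*_{\mathrm{SW}}(n,\epsilon)\subset\scR\big(n,\epsilon;-\tfrac12\log n-C\big).
\]
The inner bound is attained by a deterministic code that depends only on $n$, $R_1$, $R_2$ and the alphabets.
\end{theorem}

\subsubsection{Theorem~\ref{thm:main} implies Theorem~\ref{thm:tk}}
The Hessian of $H(X_1,X_2)$ is diagonal, with entries $-(\log e)/p(a)$. Some $p(a)$ is at most $1/m$, so $\kappa\ge m$ and $\nu\ge2m+\frac32$. For large $n$ we therefore have $\nu\log n\ge(2m-\frac32)\log(n+1)+C$ and $\log n\ge\frac12\log n+C$. Both inclusions follow because $\scR(n,\epsilon;b)$ shrinks as $b$ grows.

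\subsubsection{Comparison with earlier bounds}
The constant $\kappa$ is unbounded as $p$ approaches the boundary of the simplex, whereas the coefficient $2m-\frac32$ does not involve $p$. In~\cite{tk} the decoder and the random ensemble are independent of $p$, and a good binning is then extracted for the source at hand. Here the binning is also chosen independently of $p$. The coefficient $-\frac12$ in the outer bound is not new; see~\cite{cek}.

\section{Discussion and Open Problems}\label{sec:disc}
The Gaussian approximation below uses the finiteness of the alphabets, which is a hypothesis of Theorem~\ref{thm:tk}. It does not recover the results of~\cite{nh,cek} for countable alphabets, and we have not tried to make $C$ small. We also do not treat the inner bounds of~\cite{tk} for the multiple-access and broadcast channels. An empirical mutual information is a difference of empirical entropies, so \eqref{eq:gibbs} does not bound it pointwise. Finally, Theorem~\ref{thm:main} places the best coefficient of $\frac{\log n}{n}$ for universal codes between $-\frac12$ and $2m-\frac32$. We do not know its value.

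\section{Proof of the Global Dispersion Theorem}\label{sec:proofs}

\subsection{Two Preliminary Results}
The first lemma compares $F$ with
\[
F_n(\bz):=\rvP\big(\bh(\bX)\le n\bH+\sqrt n\,\bz\big).
\]

\begin{lemma}[Rounding]\label{lem:round}
There is a constant $c=c(p)>0$ such that, for all sufficiently large $n$ and all $\bz\in\mathbb{R}^3$,
\[
F\Big(\bz-\frac{c}{\sqrt n}\bone\Big)-\frac{c}{\sqrt n}\ \le\ F_n(\bz)\ \le\ F\Big(\bz+\frac{c}{\sqrt n}\bone\Big)+\frac{c}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Implied constants depend only on $p$. Label the letters $1,\dots,m$ and put $\lambda_a:=np(a)$. Let $N_a$ count the letter $a$ in $\bX$, so that $\bh(\bX)=\sum_aN_a\bh(a)$. Let $Y$ have the law of $m$ independent $\mathcal{N}(\lambda_a,\lambda_a)$ variables conditioned to have sum $n$. Then $Y=np+\sqrt n\,U$ with $U\sim\mathcal{N}(\mathbf{0},\operatorname{diag}(p)-pp^T)$, so $\sum_aY_a\bh(a)$ has the law of $n\bH+\sqrt n\,\bZ$.

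Both $N$ and $Y$ lie in the hyperplane $\sum_ay_a=n$, which we parametrize by the first $m-1$ coordinates. Write $\psi_\lambda(k):=e^{-\lambda}\lambda^k/k!$, and write $\phi_\lambda$ for the $\mathcal{N}(\lambda,\lambda)$ density. The mass function of $N$ and the density of $Y$ are
\begin{equation}\label{eq:products}
\rvP(N=k)=\frac{\prod_a\psi_{\lambda_a}(k_a)}{\psi_n(n)},\qquad f(y)=\frac{\prod_a\phi_{\lambda_a}(y_a)}{\phi_n(n)} .
\end{equation}
Let $[y]$ be the integer point of the hyperplane obtained by rounding the first $m-1$ coordinates of $y$. Then $\|[y]-y\|\le m$, and each integer point is the image of a unit cube. We claim that there is a constant $c_1\ge1$ such that, for large $n$ and \emph{every} $y=np+\sqrt n\,u$ in the hyperplane,
\begin{equation}\label{eq:local}
\rvP(N=[y])\ \ge\ f(y)\Big(1-\frac{c_1(1+\|u\|)^3}{\sqrt n}\Big).
\end{equation}
If $\|u\|>n^{1/6}$, the right side is negative. Otherwise $[y]_a=\lambda_a(1+s_a)$, where $s_a=O((1+\|u\|)/\sqrt n)$, so $|s_a|\le\frac12$ for large $n$. For an integer $k=\lambda(1+s)$ with $|s|\le\frac12$, Stirling's formula $\ln k!=k\ln k-k+\frac12\ln(2\pi k)+O(1/k)$ gives
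\begin{align*}
\ln\psi_\lambda(k)&=-\tfrac12\ln\big(2\pi\lambda(1+s)\big)-\lambda\big[(1+s)\ln(1+s)-s\big]+O(1/\lambda)\\
&=\ln\phi_\lambda(k)+O\big(|s|+\lambda|s|^3+1/\lambda\big).
\end{align*}
Apply this to each factor in \eqref{eq:products}, with $s=0$ for the denominator. Replacing $[y]_a$ by $y_a$ changes $\ln\phi_{\lambda_a}$ by $O((1+\|u\|)/\sqrt n)$. Hence $\ln\rvP(N=[y])=\ln f(y)+O((1+\|u\|)^3/\sqrt n)$, and $e^{-t}\ge1-t$ yields \eqref{eq:local}.

For any set $\mathcal{B}$ of integer points of the hyperplane, integrating \eqref{eq:local} over $\{y:[y]\in\mathcal{B}\}$ gives
\[
\rvP(N\in\mathcal{B})\ \ge\ \rvP([Y]\in\mathcal{B})-\frac{c_1\rvE(1+\|U\|)^3}{\sqrt n}.
\]
The same bound for the complement of $\mathcal{B}$ shows that the two probabilities differ by $O(1/\sqrt n)$. Take $\mathcal{B}=\{k:\sum_ak_a\bh(a)\le n\bH+\sqrt n\,\bz\}$, so that $\rvP(N\in\mathcal{B})=F_n(\bz)$. Rounding moves $\sum_aY_a\bh(a)$ by at most $c_2:=m\sum_a\|\bh(a)\|$ in each coordinate. Thus $\rvP([Y]\in\mathcal{B})$ lies between $F(\bz-\frac{c_2}{\sqrt n}\bone)$ and $F(\bz+\frac{c_2}{\sqrt n}\bone)$.
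\end{proof}

The second lemma shows that a small loss of probability is recovered by a proportionally small shift.

\begin{lemma}[Shifting]\label{lem:shift}
There is a constant $L=L(\bV,\epsilon)>0$ such that, for all $\bz\in\mathbb{R}^3$ and $0<\delta\le\frac12\min\{\epsilon,1-\epsilon\}$,
\[
F(\bz)\ge1-\epsilon-\delta\quad\Longrightarrow\quad F(\bz+L\delta\bone)\ge1-\epsilon+\delta .
\]
\end{lemma}

\begin{proof}
Let $\bZ'$ be an independent copy of $\bZ$, and put $\bZ_\theta:=\bZ\cos\theta+\bZ'\sin\theta$. For each $\theta$, the position $\bZ_\theta$ and the velocity $\dot\bZ_\theta=-\bZ\sin\theta+\bZ'\cos\theta$ are independent $\mathcal{N}(\mathbf{0},\bV)$ vectors. The function $g(\mathbf{w}):=\max_j(w_j-z_j)$ is $1$-Lipschitz for $\|\cdot\|$, and $\rvP(g(\bZ)\le t)=F(\bz+t\bone)$.

Fix $t>0$. If $g(\bZ)\le0$ and $g(\bZ')>t$, the path $\bZ_\theta$, $0\le\theta\le\frac\pi2$, crosses the shell $\{0<g\le t\}$, and so travels a distance at least $t$ inside it. That is,
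\[
t\,\mathbb{I}\{g(\bZ)\le0,\ g(\bZ')>t\}\ \le\ \int_0^{\pi/2}\mathbb{I}\{0<g(\bZ_\theta)\le t\}\,\|\dot\bZ_\theta\|\,\mathrm{d}\theta .
\]
Taking expectations, with $\sigma:=1+\frac\pi2\rvE\|\bZ\|$, we obtain
\[
t\,F(\bz)\big(1-F(\bz+t\bone)\big)\ \le\ \sigma\big(F(\bz+t\bone)-F(\bz)\big).
\]
Set $L:=8\sigma/(\epsilon(1-\epsilon))$ and $t:=L\delta$. If the implication failed, the left side would be at least $L\delta\cdot\frac{1-\epsilon}{2}\cdot\frac\epsilon2=2\sigma\delta$, while the right side would be less than $2\sigma\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
With $c$ and $L$ from the two lemmas, put
\[
\delta:=\frac{c+8}{\sqrt n},\qquad C:=c+L(c+8),\qquad\text{so that}\qquad \frac{C}{\sqrt n}=\frac{c}{\sqrt n}+L\delta .
\]
Take $n$ large enough for both lemmas to apply. This requirement does not involve the rates.

Call the sets $\calX_1^n\times\{x_2^n\}$ \emph{$1$-slices}, the sets $\{x_1^n\}\times\calX_2^n$ \emph{$2$-slices}, and $\calX^n$ itself the only \emph{$3$-slice}. For each $j$, the $j$-slices partition $\calX^n$. Let $\mathcal{A}_j(\bx)$ be the one containing $\bx$. The $j$th entry of $\bh(\bx)$ measures the share that $\bx$ has of its $j$-slice under $p^n$. We define $\hat\bh(\bx)$ in the same way, with the type of $\bx$ in place of $p$:
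\begin{equation}\label{eq:share}
2^{-h_j(\bx)}=\frac{p^n(\bx)}{p^n(\mathcal{A}_j(\bx))},\qquad
2^{-\hat h_j(\bx)}:=\frac{P_\bx^n(\bx)}{P_\bx^n(\mathcal{A}_j(\bx))}.
\end{equation}
Thus $\hat\bh(\bx)/n$ is the vector of the two empirical conditional entropies and the empirical joint entropy. Each entry of $\bh(\bx)-\hat\bh(\bx)$ is $n$ times a relative entropy, conditional when $j=1,2$. For example, the first entry is $n\sum_aP_\bx(a)\log\frac{P_\bx(a_1|a_2)}{p(a_1|a_2)}$. Therefore
\begin{equation}\label{eq:gibbs}
\hat\bh(\bx)\le\bh(\bx)\qquad\text{for every }\bx\text{ and every }p .
\end{equation}

\subsubsection{Achievability}
Let $\gamma:=(2m-\frac32)\log(n+1)$, so that $K^22^{-\gamma}\le1/\sqrt n$, and define the list
\[
\calL:=\{\bx:\hat\bh(\bx)\le n\bR-\gamma\bone\}.
\]
By \eqref{eq:share}, a member of $\calL$ of type $P$ carries at least a fraction $2^\gamma/M_j$ of the $P^n$-mass of its $j$-slice. Summing over types, we see that each $j$-slice contains at most $KM_j2^{-\gamma}$ members of $\calL$.

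\emph{Encoding}: Draw all the values of $f_1$ and $f_2$ independently and uniformly. Call $\bx$ \emph{ambiguous} if some $\bx'\in\calL\setminus\{\bx\}$ receives the same pair of indices. A given $\bx'\neq\bx$ does so with probability $1/M_j$, where $j$ is the least index with $\bx'\in\mathcal{A}_j(\bx)$. Hence every $\bx$ is ambiguous with probability at most $3K2^{-\gamma}$. Give $\bx$ the weight $1/|\mathcal{T}_{P_\bx}|$, so that the total weight is $K$. By averaging, we can fix $f_1$ and $f_2$ so that the ambiguous words have weight at most $3K^22^{-\gamma}\le3/\sqrt n$.

\emph{Decoding}: If exactly one member of $\calL$ has the received indices, output it. Otherwise output a fixed word. Neither $p$ nor $\epsilon$ has entered the construction.

\emph{Analysis of error probability}: Every unambiguous member of $\calL$ is decoded correctly. Words of the same type are equally likely, so $p^n(\bx)\le1/|\mathcal{T}_{P_\bx}|$, and $\bX$ is ambiguous with probability at most $3/\sqrt n$. By \eqref{eq:gibbs},
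\[
1-\Pe\ \ge\ \rvP(\bX\in\calL)-\frac{3}{\sqrt n}\ \ge\ \rvP\big(\bh(\bX)\le n\bR-\gamma\bone\big)-\frac{3}{\sqrt n}.
\]
Now let $(R_1,R_2)\in\scR(n,\epsilon;\gamma+C)$, that is, $n\bR-\gamma\bone=n\bH+\sqrt n\,\bz+C\bone$ with $F(\bz)\ge1-\epsilon$. Lemma~\ref{lem:round} and then Lemma~\ref{lem:shift} give
\[
1-\Pe\ \ge\ F_n\Big(\bz+\frac{C}{\sqrt n}\bone\Big)-\frac{3}{\sqrt n}\ \ge\ F(\bz+L\delta\bone)-\delta\ \ge\ 1-\epsilon .
\]
This proves the inner bound and its universality.\hfill$\square$

\subsubsection{Converse}
Take any code with $\Pe\le\epsilon$, let $\mathcal{D}$ be the set of words that it decodes correctly, and now let $\gamma:=\frac12\log n$. Distinct members of $\mathcal{D}$ have distinct pairs of indices, so each $j$-slice contains at most $M_j$ of them. By \eqref{eq:share}, a word with $h_j(\bx)>nR_j+\gamma$ carries at most a fraction $2^{-nR_j-\gamma}$ of the $p^n$-mass of its $j$-slice. Summing over the $j$-slices gives
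\[
\rvP\big(\bX\in\mathcal{D},\ h_j(\bX)>nR_j+\gamma\big)\le M_j2^{-nR_j-\gamma}.
\]
The factors $M_j2^{-nR_j}$ are at most $2$, $2$ and $4$ for $j=1,2,3$. Define $\bz$ by $n\bR+\gamma\bone=n\bH+\sqrt n\,\bz$. The union bound and Lemma~\ref{lem:round} give
\[
1-\epsilon\ \le\ \rvP(\bX\in\mathcal{D})\ \le\ F_n(\bz)+\frac{8}{\sqrt n}\ \le\ F\Big(\bz+\frac{c}{\sqrt n}\bone\Big)+\delta .
\]
By Lemma~\ref{lem:shift}, applied at $\bz+\frac{c}{\sqrt n}\bone$, the vector $\bz+\frac{C}{\sqrt n}\bone$ belongs to $\scS(\bV,\epsilon)$. This says that $(R_1,R_2)\in\scR(n,\epsilon;-\gamma-C)$, which is the outer bound.\hfill$\square$

\subsubsection{Comments on the proof}
The factor $K^2$ has two sources. One factor $K$ makes the decoder universal and the other makes the binning universal. If the binning may be selected for the given source, as in~\cite{tk}, one can weight $\bx$ by $p^n(\bx)$ instead. The same proof then gives the coefficient $m-\frac12$ in place of $2m-\frac32$.

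\end{document}
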